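# Scaling limits of natural Markov processes on a rhombus grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The construction of Burdzy, Pal and Tadić runs a Markov process along all time-paths of a rhombus grid at once. For Brownian motion, Tadić showed that the resulting field converges to the stochastic heat equation. We prove that a limit exists, under the same scaling, for *every* Markov process with RCLL paths in a Polish space. The limit is a reversible Markov process on path space, and its Dirichlet form is given by a Thomson principle. We compute the form and its domain for all Lévy processes and for all pure jump processes with bounded rates. For a Lévy process with finite variance, the limit solves a stochastic heat equation in which the variance of the noise is the quadratic variation of the solution. Stable processes give non-Gaussian, scale-invariant limits.

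## Introduction

Given a Markov process $(Y_t)$, we would like to have a canonical field
$$(X(t,x): t,x\in\mathbb R)$$
that is a copy of $Y$ for each $x$ and evolves in $x$ locally and reversibly. For diffusions such fields come from stochastic PDEs ([6, Hairer–Stuart–Voss], [1, Bruned et al.]) or from Dirichlet forms ([16, Röckner et al.]). These constructions need a differential structure on the state space.

**Time-like graphs** give a discrete construction that needs only the Markov property. Burdzy and Pal ([2]) defined the *natural process* on such a graph, and began the study of its limit when the graph fills the plane. They found the limiting covariance for Brownian motion on the honeycomb graph. Tadić ([18]) enlarged the family of graphs, and proved that natural Brownian motion on a rhombus grid converges to the **stochastic heat equation**. In statistics, the same rhombus grid model is the checkerboard Gibbs sampler for bridges ([12, Mider et al.]).

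A few related non-Gaussian models have known limits. For the gamma process, increments are split by independent Beta variables, and the corresponding model on the circle converges to a sticky flow ([10, Le Jan–Lemaire]). Low-temperature Ising and Potts chains lead to the marked Brownian web and the Brownian net with killing ([4, Fontes et al.], [15, Newman et al.]). These results rest on linearity or duality. The usual Dirichlet form approach requires instead a uniqueness theorem for the limiting generator (see the discussion in [16]).

We show that the limit always exists, without any of these ingredients. The first part of the paper proves this, and the second part describes the limit for processes with jumps.

### Existence of the limit

In §1 we write the natural process as a product of alternating projections. In §2 we introduce **currents**, and use them to define an energy $\mathcal E$ for functionals of the path.

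The main result is Theorem 3.5. For **every Markov process** with RCLL paths, the natural process on the grid with steps $\varepsilon$ in $t$ and $\varepsilon^2$ in $x$ converges, in finite-dimensional distributions, to the stationary process with Dirichlet form $\mathcal E$. We assume no time homogeneity, transition densities or moments, and we do not pass to a subsequence.

The key step is Lemma 2.3. It turns a solution of the resolvent equation on a fine grid into a current on all much coarser grids, *with no loss in the constant*. So two sequences of meshes cannot have different limits. The lemma uses the positivity of products of commuting projections. This idea comes from the spectral gap method of Knabe ([8]), and its weighted version is due to Gosset and Mozgunov ([5]). The passage from energies to resolvents follows the pattern of Mosco ([13]).

### Lévy processes and pure jump processes

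In §4 we take $Y$ to be an arbitrary Lévy process in $\mathbb R^d$, or a pure jump process with bounded rates. Theorem 4.8 shows that
$$\mathcal E\Big(\int\varphi(t)g(Y_t)\,dt\Big)=\frac12\,\mathbb E\int\varphi(t)^2\,d[g(Y)]_t ,$$
and that polynomials in these integrals form a core.

In §5 we deduce that for a real Lévy process with finite variance
$$\partial_xX=\tfrac12\partial_{tt}X+\dot M,$$
where $M$ is a martingale noise with intensity $d[X(\cdot,x)]_t\,dx$ (Theorem 5.1). We also show that the jumps **interact**: a functional of finite energy cannot tell two jumps that meet from one jump of their total size (Proposition 5.2).

### Open questions and appendix

Outside these two classes we describe $\mathcal E$ only by the variational formula, and there are processes whose limit does not depend on $x$. Section 6 lists some remaining problems. The Appendix states the known results that we quote.

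# Part 1. Existence of the limit

## 1. Natural processes on a rhombus grid

### 1.1. Basic definitions

Let $S$ be a Polish space, $\Omega$ the space of RCLL (right-continuous with left limits) paths $\mathbb R\to S$, and $Y$ the coordinate process. Fix a law $\mathcal P$ on $\Omega$ under which $Y$ is Markov: for each $t$, the past and the future are independent given $Y_t$. Nothing else is assumed in Part 1. A process defined on $[0,\infty)$ or $[0,1]$ is taken to be constant outside its interval.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the real space $L^2=L^2(\mathcal P)$.

**Definition 1.1.** The **rhombus grid with mesh $\varepsilon$** has vertices $(k\varepsilon,j\varepsilon^2)$, where $k\equiv j \pmod 2$. Edges join $(k\varepsilon,j\varepsilon^2)$ to $((k+1)\varepsilon,(j\pm1)\varepsilon^2)$. The edges between levels $j$ and $j+1$ form a zigzag time-path $\sigma_j$.

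The paths $\sigma_{j-1}$ and $\sigma_j$ meet at the times in $T_j=\varepsilon(j+2\mathbb Z)$.

**Definition 1.2.** The **natural $\mathcal P$-process** is the sequence of random paths $(X^\varepsilon_j)_{j\in\mathbb Z}$, with $X_j^\varepsilon$ carried by $\sigma_j$, obtained as follows.

- $X_0^\varepsilon$ has law $\mathcal P$.
- For $j\ge1$, the path $X_j^\varepsilon$ agrees with $X^\varepsilon_{j-1}$ on $T_j$. Between consecutive points of $T_j$ it is completed by new, conditionally independent $\mathcal P$-bridges.
- For $j\le0$, the path $X^\varepsilon_{j-1}$ is obtained from $X_j^\varepsilon$ in the same way.

*Remark.* This is the construction of [18, §7.1], with a general $\mathcal P$ in place of Brownian motion.

### 1.2. Projections and energies

For $T\subset\mathbb R$ and an open interval $J$, put
$$\Pi_TF=\mathbb E(F\mid Y_t,\ t\in T),\qquad Q_J=I-\Pi_{\mathbb R\setminus J}.$$
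Clearly $Q_J\le Q_{J'}$ when $J\subset J'$.

For a given mesh, the $k$-th **cell** is $((k-1)\varepsilon,(k+1)\varepsilon)$, and $Q_k$ denotes $Q_J$ for this cell. We write $P_j=\Pi_{T_j}$, which depends only on the parity of $j$. Since $P_j$ is self-adjoint, $(X_j^\varepsilon)$ is a Markov chain with marginals $\mathcal P$ whose step from $j-1$ to $j$ has transition operator $P_j$.

**Lemma 1.3.**

(a) If $|k-l|\ge2$, then $Q_k$ and $Q_l$ commute. Hence $\langle Q_kF,Q_lF\rangle=\|Q_kQ_lF\|^2\ge0$.

(b) $\|F-P_0F\|^2+\|F-P_1F\|^2\le\sum_k\|Q_kF\|^2$.

(c) Suppose $S_n\subset\mathbb R$, and every $t$ is a limit of points $t_n\in S_n\cap[t,\infty)$. Then $\Pi_{S_n}\to I$ strongly.

*Proof.* Given the path outside finitely many disjoint open intervals, its pieces on these intervals are independent bridges. So the product of the corresponding operators $I-Q_J$, in any order, is the conditional expectation given the path outside their union. This gives (a).

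It also gives $P_0F=\prod_{k\text{ odd}}(I-Q_k)F$, first for $F$ depending on a bounded time interval and then by density. For commuting projections, $I-\prod(I-Q_k)\le\sum Q_k$. The same argument applies to $P_1$ and even $k$, and (b) follows.

Products of bounded continuous functions of finitely many $Y_t$ span a dense subspace of $L^2$. By right-continuity they are limits of the same products at the times $t_n$. This proves (c). ∎

We use two nonnegative self-adjoint operators,
$$K_\varepsilon=\varepsilon^{-2}(2I-P_0-P_1),\qquad H_\varepsilon=\varepsilon^{-2}\sum_{k\in\mathbb Z}Q_k .$$
The second is defined as a sum of forms (see A.1). We write $K_\varepsilon[F]$ and $H_\varepsilon[F]$ for their quadratic forms. By Lemma 1.3(b),
$$K_\varepsilon[F]\le H_\varepsilon[F].\tag{1.1}$$
The operator $-H_\varepsilon$ generates the **heat-bath dynamics**, in which every cell is resampled at rate $\varepsilon^{-2}$.

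## 2. Currents

### 2.1. Definition and the lower bound

Let $\mathrm{Lip}$ be the space of bounded Lipschitz functions on $\mathbb R$, and let
$$z_\delta(t)=\operatorname{dist}(t,2\delta\mathbb Z).$$

**Definition 2.1.** A **current** is a linear map $\xi:\mathrm{Lip}\to L^2$ such that
$$\Pi_T\,\xi(\theta)=0\quad\text{whenever }\theta\text{ vanishes on }T.\tag{2.1}$$
Its **divergence** is $\xi(1)$, and its **cost** is
$$c(\xi)=2\limsup_{\delta\to0}\|\xi(z_\delta)\|^2 .$$
The **energy** of $F\in L^2$ is
$$\mathcal E(F)=\sup\{2\langle F,\xi(1)\rangle-c(\xi):\ \xi\text{ is a current}\}.\tag{2.2}$$

*Remarks.* (1) By the Monotone Class Theorem, it is enough to check (2.1) for finite $T$.

(2) $\mathcal E$ is convex and lower semicontinuous, takes values in $[0,\infty]$, and vanishes at $0$.

(3) Formula (2.2) is modelled on Thomson's principle for electrical networks. If one thinks of $\xi(\theta)$ as $\int\theta'\,dm$, then (2.1) is a version of the harness property of $m$, which plays a central role in [2].

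**Lemma 2.2.** If $\varepsilon_n\to0$ and $F_n\to F$ weakly, then $\liminf K_{\varepsilon_n}[F_n]\ge\mathcal E(F)$.

*Proof.* Let $\xi$ be a current of finite cost, with divergence $v$. The function $z_\varepsilon$ vanishes on $T_0$, and $\varepsilon-z_\varepsilon$ vanishes on $T_1$. So for any $G$,
$$\varepsilon\langle G,v\rangle=\langle G-P_0G,\ \xi(z_\varepsilon)\rangle+\langle G-P_1G,\ \varepsilon v-\xi(z_\varepsilon)\rangle .$$
Therefore
$$2\langle G,v\rangle\le K_\varepsilon[G]+\|\xi(z_\varepsilon)\|^2+\|\varepsilon v-\xi(z_\varepsilon)\|^2 .$$
Take $G=F_n$ and $\varepsilon=\varepsilon_n$, let $n\to\infty$, and take the supremum over $\xi$. ∎

### 2.2. Estimates on a fixed grid

Fix $\varepsilon\le1$, a finite set $\Lambda\subset\mathbb Z$ and $F\in L^2$. In this section all indices run over $\Lambda$. Put
$$\xi_k=\varepsilon^{-2}Q_kF,\qquad v=\sum_k\xi_k,\qquad a=\varepsilon^2\sum_k\|\xi_k\|^2,\qquad \Xi(\theta)=\sum_k\theta(k\varepsilon)\,\xi_k .\tag{2.3}$$

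**Lemma 2.3.** Suppose $\|v\|\le1$ and $a\le1$.

(a) For $\theta\in\mathrm{Lip}$, we have $\|\Xi(\theta)\|\le2\|\theta\|_\infty+\|\theta'\|_\infty$.

(b) For $\theta\in C_b^2(\mathbb R)$ there is a constant $C_\theta$, depending only on $\theta$, such that
$$\|\Xi(\theta)\|^2\le\frac a2\,\|\theta'\|_\infty^2+\|\Xi(\theta^2)\|+C_\theta\,\varepsilon .$$

*Proof.* Write $\theta_k=\theta(k\varepsilon)$ and $c_{kl}=\langle\xi_k,\xi_l\rangle$. Call an ordered pair $(k,l)$ *separated* if $|k-l|\ge2$. For such pairs $c_{kl}\ge0$, by Lemma 1.3(a). The Cauchy–Schwarz inequality and the identity $\sum_{k,l}c_{kl}=\|v\|^2$ give
$$\sum_kc_{kk}=a\varepsilon^{-2},\qquad\sum_{|k-l|=1}|c_{kl}|\le2a\varepsilon^{-2},\qquad\sum_{\rm sep}c_{kl}\le2\varepsilon^{-2}.\tag{2.4}$$
Since $\sum_lc_{kl}=\langle\xi_k,v\rangle$, we have
$$\|\Xi(\theta)\|^2=\langle\Xi(\theta^2),v\rangle-\frac12\sum_{k,l}(\theta_k-\theta_l)^2c_{kl}.\tag{2.5}$$
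Estimating the terms with $|k-l|=1$ by (2.4), we get
$$\|\Xi(\theta)\|^2+\frac12\sum_{\rm sep}(\theta_k-\theta_l)^2c_{kl}\le\langle\Xi(\theta^2),v\rangle+\|\theta'\|_\infty^2 .\tag{2.6}$$

(a) Let $s$ be the supremum of $\|\Xi(\theta)\|$ over all $\theta$ with $\|\theta\|_\infty\le\frac12$ and $\|\theta'\|_\infty\le L$. It is finite because $\Lambda$ is finite. This class of functions is closed under squaring, so (2.6) gives $s^2\le s+L^2$. Hence $s\le1+L$, and (a) follows by scaling.

(b) We first show that distant pairs carry little mass. Adding (2.6) for $\theta(t)=\cos pt$ and $\theta(t)=\sin pt$ gives
$$\sum_{\rm sep}\big(1-\cos p(k-l)\varepsilon\big)\,c_{kl}\le1+2p^2 .$$
Put $r=\sqrt\varepsilon$ and average over $p\in[0,2/r]$. When $|k-l|\varepsilon\ge r$, the average of the cosine is at most $\frac12$. Hence
$$\sum_{{\rm sep},\ |k-l|\varepsilon\ge r}c_{kl}\le18\,\varepsilon^{-1}.\tag{2.7}$$

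Now let $w_k=\varepsilon^2\theta'(k\varepsilon)^2$. Below, implicit constants depend only on $\theta$. By (a),
$$\sum_{k,l}w_kc_{kl}=\varepsilon^2\langle\Xi(\theta'^2),v\rangle=O(\varepsilon^2).$$
So, with $\gamma_{kl}=w_k-(\theta_k-\theta_l)^2$,
$$-\sum_{k,l}(\theta_k-\theta_l)^2c_{kl}=\sum_{k,l}\gamma_{kl}\,c_{kl}+O(\varepsilon^2).$$
We bound the last sum from above. There are four kinds of pairs.

- The pairs with $k=l$ contribute at most $a\|\theta'\|_\infty^2$.
- If $|k-l|=1$, then $|\gamma_{kl}|=O(\varepsilon^3)$. By (2.4) these pairs contribute $O(\varepsilon)$.
- If $(k,l)$ is separated and $|k-l|\varepsilon<r$, then
$$|\theta_k-\theta_l|\ge2\varepsilon\big(|\theta'(k\varepsilon)|-r\|\theta''\|_\infty\big).$$
So $\gamma_{kl}\le0$ unless $|\theta'(k\varepsilon)|\le2r\|\theta''\|_\infty$, and then $\gamma_{kl}\le w_k\le4\varepsilon^3\|\theta''\|_\infty^2$. Since $c_{kl}\ge0$, (2.4) shows that these pairs contribute at most $O(\varepsilon)$.
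- For the other separated pairs, $\gamma_{kl}\le w_k=O(\varepsilon^2)$. By (2.7) they contribute at most $O(\varepsilon)$.

Inserting these bounds into (2.5) proves (b). ∎

### 2.3. Construction of a current

**Proposition 2.4.** Let $\varepsilon_n\to0$. Suppose that $\Lambda_n$ and $F_n$ satisfy the assumptions of Lemma 2.3, and that the quantities in (2.3) satisfy $v_n\to v$ weakly and $a_n\to a$. Then there is a current with divergence $v$ and cost at most $a$.

*Proof.* Fix a free ultrafilter on $\mathbb N$. Let $\xi(\theta)$ be the weak limit of $\Xi_n(\theta)$ along it, which exists by Lemma 2.3(a). The map $\xi$ is linear, and $\xi(1)=v$.

Let $\theta$ vanish on a finite set $T$, and let $G=\Pi_TG$. With $\varepsilon=\varepsilon_n$,
$$\langle G,\Xi_n(\theta)\rangle=\sum_k\theta(k\varepsilon)\langle Q_kG,\xi_k\rangle .$$
Here $Q_kG=0$ unless the $k$-th cell contains some $s\in T$, which leaves at most $2|T|$ terms. In each of them $|\theta(k\varepsilon)|\le\varepsilon\|\theta'\|_\infty$ and $\|\xi_k\|\le\varepsilon^{-1}$. Also $\|Q_kG\|\le\|Q_{(s-2\varepsilon,s+2\varepsilon)}G\|$, which tends to $0$ by Lemma 1.3(c). So $\langle G,\xi(\theta)\rangle=0$, and $\xi$ is a current.

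To bound the cost, fix $\delta$. Let $\theta_r$ be the convolution of $z_\delta$ with a smooth even probability density supported in $[-r,r]$. Then $|\theta_r|\le\delta$ and $|\theta_r'|\le1$, so the two parts of Lemma 2.3 give
$$\|\xi(\theta_r)\|^2\le a/2+2\delta^2+2\delta .$$
The functions $\theta_r$ and $z_\delta$ agree on $S_r=\{t:\operatorname{dist}(t,\delta\mathbb Z)\ge r\}$. Hence $\Pi_{S_r}\xi(z_\delta)=\Pi_{S_r}\xi(\theta_r)$. Letting $r\to0$ and using Lemma 1.3(c), we get the same bound for $\|\xi(z_\delta)\|^2$. Letting $\delta\to0$ gives $c(\xi)\le a$. ∎

## 3. Limit of the natural process

### 3.1. Convergence of resolvents

**Proposition 3.1.** For each $f\in L^2$, the functional
$$\mathcal J(G)=\mathcal E(G)+\|G\|^2-2\langle f,G\rangle$$
has a unique minimizer $Rf$, and its minimum is $-\langle f,Rf\rangle$. As $\varepsilon\to0$, both $(I+H_\varepsilon)^{-1}f$ and $(I+K_\varepsilon)^{-1}f$ converge to $Rf$ in norm.

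*Proof.* We may assume $\|f\|\le1$. Put $F^\varepsilon=(I+H_\varepsilon)^{-1}f$, and take any sequence $\varepsilon_n\to0$. By A.1 there are finite sets $\Lambda_n$ such that
$$F_n=\Big(I+\varepsilon_n^{-2}\sum_{k\in\Lambda_n}Q_k\Big)^{-1}f$$
satisfies $\|F_n-F^{\varepsilon_n}\|\to0$. In the notation (2.3), $v_n=f-F_n$ and $a_n=\langle F_n,f-F_n\rangle$. In particular $\|v_n\|\le1$ and $a_n\le1$.

Pass to a subsequence along which $F_n\to F$ weakly and $a_n\to a$. Then $H_{\varepsilon_n}[F^{\varepsilon_n}]=\langle F^{\varepsilon_n},f-F^{\varepsilon_n}\rangle\to a$. Lemma 2.2 and (1.1) give
$$\mathcal E(F)\le a.$$
Proposition 2.4 gives
$$\mathcal E(G)\ge2\langle G,f-F\rangle-a\qquad\text{for all }G.\tag{3.1}$$
Taking $G=F$, we find $a\ge\langle F,f\rangle-\|F\|^2$. On the other hand, $a=\langle F,f\rangle-\lim\|F_n\|^2$. So $\lim\|F_n\|\le\|F\|$, and $F_n\to F$ in norm. It follows that $a=\langle F,f-F\rangle=\mathcal E(F)$.

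Now $\mathcal J(F)=-\langle f,F\rangle$, and (3.1) says that $\mathcal J(G)\ge\mathcal J(F)+\|G-F\|^2$. So $F$ is the unique minimizer, and it does not depend on the subsequence. Hence $F^\varepsilon\to F$ and $H_\varepsilon[F^\varepsilon]\to\mathcal E(F)$ as $\varepsilon\to0$.

Define $\mathcal J_\varepsilon$ like $\mathcal J$, with $K_\varepsilon[G]$ in place of $\mathcal E(G)$. Its minimizer is $G^\varepsilon=(I+K_\varepsilon)^{-1}f$, and
$$\|F^\varepsilon-G^\varepsilon\|^2\le\mathcal J_\varepsilon(F^\varepsilon)-\mathcal J_\varepsilon(G^\varepsilon).$$
By (1.1), $\limsup\mathcal J_\varepsilon(F^\varepsilon)\le\min\mathcal J$. By Lemma 2.2, applied along weakly convergent subsequences, $\liminf\mathcal J_\varepsilon(G^\varepsilon)\ge\min\mathcal J$. So $G^\varepsilon\to F$. ∎

### 3.2. Integral functionals

Next we show that there are enough functionals of finite energy.

**Definition 3.2.** Let $(N_t)_{t\in\mathbb R}$ be uniformly bounded random variables, vanishing for $t$ outside a bounded set, such that:

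- $N_t$ is a function of $Y_t$;
- $t\mapsto N_t$ has left and right limits in $L^2$ everywhere;
- $\sup_{\varepsilon\le1}\big\|\sum_k(-1)^kN_{k\varepsilon}\big\|_{L^4}<\infty$.

We call $A=\int N_t\,dt$ an **integral functional**.

For $i=0,1$, the Riemann sums $A^\varepsilon_i=2\varepsilon\sum_{t\in T_i}N_t$ are uniformly bounded and converge to $A$ in $L^2$. They satisfy
$$A_0^\varepsilon-A_1^\varepsilon=2\varepsilon\sum_k(-1)^kN_{k\varepsilon}=-\varepsilon\sum_k(-1)^k\big(N_{(k+1)\varepsilon}-N_{k\varepsilon}\big).\tag{3.2}$$
If $F$ is a polynomial in integral functionals, let $F_i^\varepsilon$ be the same polynomial in their Riemann sums.

**Lemma 3.3.** Polynomials in integral functionals are dense in $L^2$. Each of them satisfies
$$\mathcal E(F)\le\liminf_{\varepsilon\to0}\frac{\|F_0^\varepsilon-F_1^\varepsilon\|^2}{2\varepsilon^2}<\infty .\tag{3.3}$$

*Proof.* The average $G=(F_0^\varepsilon+F_1^\varepsilon)/2$ converges to $F$. Since $P_iF_i^\varepsilon=F_i^\varepsilon$, we have $\|G-P_iG\|\le\frac12\|F_0^\varepsilon-F_1^\varepsilon\|$. This is $O(\varepsilon)$ by (3.2), and Lemma 2.2 gives (3.3).

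For density, let $g$ be bounded and continuous, and put
$$N_t=\eta^{-1}\mathbf 1_{[s,s+\eta)}(t)\ \mathbb E\big(g(Y_{s+\eta})\mid Y_u,\ u\le t\big).$$
By the Markov property, $N_t$ is a function of $Y_t$. The last sum in (3.2) is a transform of a bounded martingale plus two bounded terms. So by A.3, $A=\int N_t\,dt$ is an integral functional. We have $|A|\le\|g\|_\infty$ and
$$\|A-g(Y_s)\|\le\|g(Y_{s+\eta})-g(Y_s)\|\to0\quad\text{as }\eta\to0.$$
Hence every product of variables of the form $g(Y_s)$ is a limit of polynomials. ∎

**Corollary 3.4.** $\mathcal E$ is the quadratic form of a nonnegative self-adjoint operator $H$ on $L^2$. For every $x\ge0$, both $e^{-xH_\varepsilon}$ and $e^{-xK_\varepsilon}$ converge strongly to $e^{-xH}$.

*Proof.* As a strong limit of resolvents, $R$ is linear and self-adjoint, with $0\le R\le I$. By Proposition 3.1,
$$\sup_G\{2\langle f,G\rangle-\mathcal E(G)-\|G\|^2\}=\langle f,Rf\rangle .\tag{3.4}$$
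Suppose $Rf=0$. Applying (3.4) to multiples of $f$ shows that $f$ is orthogonal to every $G$ of finite energy, so $f=0$ by Lemma 3.3.

Thus $H=R^{-1}-I$ is self-adjoint and nonnegative. Its quadratic form also satisfies (3.4), so it equals $\mathcal E$ by A.2. The convergence of the semigroups follows from A.1. ∎

The operators $e^{-xH}$ preserve positivity and constants, because the operators $e^{-xK_\varepsilon}$ do. So $\mathcal E$ is a Dirichlet form. Since $\Omega$ is a Polish space, Kolmogorov's theorem gives a stationary, reversible, $\Omega$-valued Markov process $(X_x)_{x\in\mathbb R}$ with marginals $\mathcal P$ and semigroup $e^{-xH}$. We write $X(t,x)=X_x(t)$.

### 3.3. The main result

**Theorem 3.5.** Let $\mathcal P$ be the law of any Markov process with RCLL paths in a Polish space.

(a) Let $j_1\le\dots\le j_n$ be integers depending on $\varepsilon$, with $j_i\varepsilon^2\to x_i$. For all bounded measurable $F_1,\dots,F_n$ on $\Omega$,
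$$\lim_{\varepsilon\to0}\mathbb E\prod_{i=1}^nF_i(X^\varepsilon_{j_i})=\mathbb E\prod_{i=1}^nF_i(X_{x_i}).$$
In particular, the field $X^\varepsilon_{\lfloor x/\varepsilon^2\rfloor}(t)$ converges to $X(t,x)$ in finite-dimensional distributions. The stationary heat-bath dynamics has the same limit.

(b) For every integral functional $A$ there is a constant $C$ such that
$$\mathbb E|A(X_x)-A(X_{x'})|^4\le C|x-x'|^2 .$$
So $x\mapsto A(X_x)$ has a continuous version.

*Proof.* (a) Let $Z=P_0+P_1-I=I-\varepsilon^2K_\varepsilon$. Then $\|Z\|\le1$ and $ZP_j=P_{j-1}P_j$. So for $m\ge1$, the transition operator from $j$ to $j+m$ is
$$P_{j+1}\cdots P_{j+m}=Z^{m-1}P_{j+m}.$$
By Lemma 1.3(c), $P_0$ and $P_1$ converge strongly to $I$. If $m\varepsilon^2\to x$, the spectral theorem gives
$$\big\|(Z^{m-1}-e^{-xK_\varepsilon})(I+K_\varepsilon)^{-1}\big\|\le\sup_{0\le\lambda\le2\varepsilon^{-2}}\frac{|(1-\varepsilon^2\lambda)^{m-1}-e^{-x\lambda}|}{1+\lambda}\to0 .$$
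The resolvents $(I+K_\varepsilon)^{-1}$ converge strongly to $R$, whose range is dense. With Corollary 3.4, this shows that the transition operators converge strongly to $e^{-xH}$. The case $m=0$ is trivial.

The claim now follows from the Markov property. For the heat-bath dynamics we use $e^{-xH_\varepsilon}\to e^{-xH}$.

(b) We use the forward and backward martingale decomposition of Lyons and Zheng ([11]), in the discrete form of [14, Naor et al.].

Let $V_j$ be the restriction of $X_j^\varepsilon$ to $T_j$, and let $a_j$ be the Riemann sum for $A$ computed from $V_j$. The sequence $(V_j)$ is a Markov chain. The pairs $(V_j,V_{j+1})$ and $(V_j,V_{j-1})$ have the same law, because both are restrictions of a path with law $\mathcal P$. So we can put
$$b_j=\mathbb E(a_{j+1}\mid V_j)=\mathbb E(a_{j-1}\mid V_j).$$
Summing over odd $j$ between $0$ and $2m$,
$$a_{2m}-a_0=\sum_j(a_{j+1}-b_j)-\sum_j(a_{j-1}-b_j).$$
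The terms of the first sum are martingale differences. So are the terms of the second sum, read in reverse order. Each term has $L^4$ norm at most $2\|a_1-a_0\|_{L^4}$, which is $O(\varepsilon)$ by (3.2). By A.3,
$$\|a_{2m}-a_0\|_{L^4}\le C\varepsilon\sqrt m.$$
Finally, $a_j-A(X_j^\varepsilon)\to0$ in $L^4$, uniformly in $j$. We let $2m\varepsilon^2\to|x-x'|$, expand the fourth power and use (a). ∎

**Corollary 3.6.** Let $S=\mathbb R^d$, and suppose $(Y_{ct})$ has the law of $(c^\beta Y_t)$. Then $(X(ct,c^2x))$ has the law of $(c^\beta X(t,x))$.

*Proof.* The paths $t\mapsto c^{-\beta}X_j^{c\varepsilon}(ct)$ form a natural process with mesh $\varepsilon$. Let $\varepsilon\to0$. ∎

*Remarks.* (1) For a strictly stable process with index less than $2$, the limit is therefore scale-invariant and not Gaussian.

(2) On the $(\alpha,n)$-rhombus grid of [18] we have $\varepsilon=n^{-1/2-\alpha}$ and $j=\lfloor nx\rfloor$. So the limit is $X$ when $\alpha=0$, and it does not depend on $x$ when $\alpha>0$.

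(3) The limit can be independent of $x$ even when $\alpha=0$. Let $Y=(W,U)$, where $W$ is Brownian motion and $U_t=\int_0^tW_s\,ds$. Take $N_t=\varphi(t)g(U_t)$ with $\varphi,g\in C_c^\infty$. This process is absolutely continuous, so the last sum in (3.2) tends to $0$ in $L^2$. Since $U$ determines $W$, (3.3) gives a dense set of functionals with zero energy. Hence $\mathcal E\equiv0$.

# Part 2. Lévy processes and pure jump processes

## 4. The energy and its domain

### 4.1. Conditions

From now on we assume one of the following.

**(L)** $Y$ is a Lévy process in $\mathbb R^d$ on $[0,\infty)$. Its Lévy measure is $\nu$. Its Gaussian part is $\sigma W$, where $W$ is a standard Brownian motion in $\mathbb R^{d'}$, $d'\ge0$, and the matrix $\sigma$ is injective.

**(P)** $Y$ is a time-homogeneous pure jump process on $[0,1]$, with any initial law and with a bounded jump rate $q(y)$.

A **test function** is an element of $C_b^\infty(\mathbb R^d)$ in case (L), and a bounded Borel function in case (P). Let $\mathcal C$ be the algebra generated by the constants and the functionals
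$$A=\int\varphi(t)g(Y_t)\,dt,\qquad\varphi\in C_c^\infty(\mathbb R),\quad g\text{ a test function}.\tag{4.1}$$
It consists of bounded functions, and it generates the $\sigma$-algebra of $\Omega$.

A **vector field** is a measurable pair $V=(V^c,V^d)$, not necessarily adapted. Here $V^c$ is an $\mathbb R^{d'}$-valued process, absent in case (P), and $V^d$ assigns a real number to each jump time of $Y$. Put
$$(V,V)=\int_0^\infty|V_t^c|^2\,dt+\sum_t(V_t^d)^2,\qquad\|V\|_*^2=\mathbb E(V,V).$$
The fields of finite norm form a Hilbert space $\mathcal V$.

The **gradient** of the functional (4.1) is
$$\nabla_t^cA=\varphi(t)\,\sigma^{\mathsf T}Dg(Y_t),\qquad\nabla_t^dA=\varphi(t)\big(g(Y_t)-g(Y_{t-})\big).$$
Thus $(\nabla A,\nabla A)=\int\varphi^2\,d[g(Y)]$. We extend $\nabla$ to polynomials by the Leibniz rule. Lemmas 4.2 and 4.3 will show that $\nabla F$ does not depend on how $F$ is written. Note that $-\nabla_t^dF$ is the derivative of $F$ with respect to the position of the jump at $t$.

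### 4.2. The upper bound

We work with the usual augmentation of the filtration of $Y$. Call a process **tame** if it is the sum of:

- the time integral of a bounded adapted process;
- a square-integrable martingale whose predictable bracket has a bounded density.

Both parts are required to be constant outside a bounded time interval. Let $r_\varepsilon=(-1)^k$ on $(k\varepsilon,(k+1)\varepsilon]$, so that $r_\varepsilon=z_\varepsilon'$ almost everywhere.

**Lemma 4.1.** If $M$ and $N$ are tame and $\Psi$ is a bounded random variable, then
$$\lim_{\varepsilon\to0}\mathbb E\Big(\Psi\int r_\varepsilon\,dM\int r_\varepsilon\,dN\Big)=\mathbb E\big(\Psi\,[M,N]_\infty\big).$$

*Proof.* We have $\int r_\varepsilon u\,dt\to0$ for every integrable $u$. So the drift parts vanish in $L^2$, and we may assume that $M$ and $N$ are martingales.

Put $M_t^\varepsilon=\int_{-\infty}^tr_\varepsilon\,dM$, and define $N^\varepsilon$ in the same way. If $(G_t)$ is the martingale of $G\in L^2$, then the predictable bracket $\langle M,G\rangle_t$ is absolutely continuous by the Kunita–Watanabe inequality. Hence
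$$\mathbb E(GM_t^\varepsilon)=\mathbb E\int_{-\infty}^tr_\varepsilon(s)\,d\langle M,G\rangle_s\to0 .$$
So $M_t^\varepsilon\to0$ weakly in $L^2$ for each $t$.

Since $r_\varepsilon^2=1$,
$$M_\infty^\varepsilon N_\infty^\varepsilon-[M,N]_\infty=\int M_{t-}^\varepsilon r_\varepsilon\,dN+\int N_{t-}^\varepsilon r_\varepsilon\,dM .$$
The bracket of $N$ with the martingale of $\Psi$ has a density $\rho_t$, which vanishes outside a bounded interval and satisfies $\mathbb E\int\rho_t^2\,dt<\infty$. The expectation of $\Psi$ times the first integral is $\int r_\varepsilon(t)\,\mathbb E(M_t^\varepsilon\rho_t)\,dt$. This tends to $0$ by dominated convergence. The second integral is treated in the same way. ∎

**Lemma 4.2.** The functionals (4.1) are integral functionals, and $\mathcal E(F)\le\frac12\|\nabla F\|_*^2$ for $F\in\mathcal C$.

*Proof.* By the formulas of Itô and Dynkin, $N_t=\varphi(t)g(Y_t)$ is tame. Its jumps are bounded, so its martingale part is bounded in $L^4$. By A.3, Definition 3.2 applies, and (3.2) reads $A_0^\varepsilon-A_1^\varepsilon=-\varepsilon\int r_\varepsilon\,dN$.

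Let $F=\Phi(A^1,\dots,A^m)$. By the mean value theorem and the $L^4$ bound,
$$\varepsilon^{-1}(F_0^\varepsilon-F_1^\varepsilon)=-\sum_i\partial_i\Phi(A^1,\dots,A^m)\int r_\varepsilon\,dN^i+o(1)\quad\text{in }L^2 .$$
By Lemma 4.1 the squared norm of this tends to
$$\sum_{i,j}\mathbb E\big(\partial_i\Phi\,\partial_j\Phi\,[N^i,N^j]_\infty\big)=\|\nabla F\|_*^2.$$
Now use (3.3). ∎

### 4.3. The lower bound

**Lemma 4.3.** For $F\in\mathcal C$ we have $\mathcal E(F)\ge\frac12\|\nabla F\|_*^2$.

*Proof.* For each $V$ in a dense subspace of $\mathcal V$, we construct a current $\xi$ such that
$$\langle F,\xi(1)\rangle=\mathbb E(\nabla F,V)\ \text{ for all }F\in\mathcal C,\qquad c(\xi)=2\|V\|_*^2 .\tag{4.2}$$
Then (2.2) gives $\mathcal E(F)\ge2\,\mathbb E(\nabla F,V)-2\|V\|_*^2$, and we let $V\to\frac12\nabla F$.

*Case (L).* We use two kinds of pairs $(e,M)$, where $e$ is a vector field and $M$ is a process.

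- $e^c$ is the $i$-th unit vector, $e^d=0$, and $M=W^i$.
- $e^c=0$, $e_t^d=\mathbf 1_B(\Delta Y_t)$, and $M$ counts the jumps with size in $B$. Here $B$ is a Borel set bounded away from $0$.

Let $\kappa$ be Lipschitz with compact support in $(0,\infty)$. Let $G$ be a bounded function of finitely many $Y_s$ with $\kappa(s)=0$. We claim that for $F\in\mathcal C$,
$$\mathbb E\big(G\,(\nabla F,\kappa e)\big)=\mathbb E\Big(GF\int\kappa'\,dM\Big).\tag{4.3}$$
For pairs of the first kind, the shift of $W^i$ by $\lambda\kappa$ does not change $G$. So (4.3) follows by differentiating the Cameron–Martin formula at $\lambda=0$.

For pairs of the second kind, put $Y^{t,y}=Y+y\mathbf 1_{[t,\infty)}$. The function $t\mapsto F(Y^{t,y})$ is Lipschitz. By A.4, the left side of (4.3) equals
$$-\mathbb E\int_B\nu(dy)\int\kappa(t)\,G(Y^{t,y})\,\partial_tF(Y^{t,y})\,dt .$$
The step function $t\mapsto G(Y^{t,y})$ jumps only at zeros of $\kappa$. So we can integrate by parts in $t$ without boundary terms, and a second use of A.4 gives (4.3).

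Now let $V=\Psi\kappa e$, with $\Psi\in\mathcal C$ and $\kappa\in C_c^\infty(0,\infty)$. Put
$$\xi(\theta)=\Psi\int(\theta\kappa)'\,dM-(\nabla\Psi,\theta\kappa e).$$
Formula (4.3), applied to $\Psi$ and $\theta\kappa$, shows that $\xi$ is a current. Applied to $F\Psi$ and $G=1$, it gives the first part of (4.2). Since $|z_\delta|\le\delta$,
$$\xi(z_\delta)=\Psi\int r_\delta\,\kappa\,dM+O(\delta)\quad\text{in }L^2 .$$
The processes $\int\kappa\,dM$ are tame. So for finite sums of such fields, Lemma 4.1 gives $\|\xi(z_\delta)\|^2\to\|V\|_*^2$.

These sums are dense. Indeed, if $V'$ is orthogonal to all of them, then $(V',\kappa e)=0$ almost surely for each $\kappa$ and $e$. Countably many choices of $\kappa$ and $e$ then force $V'=0$.

*Case (P).* On the event $\Omega_n$ that there are exactly $n$ jumps, the path is described by its states $y=(y_0,\dots,y_n)$ and its jump times $\tau$. The latter lie in $\Sigma_n=\{0<\tau_1<\dots<\tau_n<1\}$. The law of $(y,\tau)$ is $p(y,\tau)\,\lambda_n(dy)\,d\tau$, where $\lambda_n$ is a finite measure and
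$$p(y,\tau)=\exp\Big(-\sum_{i=0}^nq(y_i)(\tau_{i+1}-\tau_i)\Big),\qquad\tau_0=0,\quad\tau_{n+1}=1 .$$

Let $V$ equal $u(y)\kappa(\tau)$ at the $i$-th jump on $\Omega_n$, and $0$ elsewhere. Here $u$ is bounded and $\kappa\in C_c^\infty(\Sigma_n)$. Such fields span a dense subspace. Put
$$\xi(\theta)=\mathbf 1_{\Omega_n}\,p^{-1}\,\partial_{\tau_i}\big(p\,\theta(\tau_i)\,u\,\kappa\big).$$
A function of $(Y_s:s\in T)$, with $T$ finite, is a step function of $\tau_i$ that jumps only on $T$. So $\xi$ is a current. The first part of (4.2) follows by integration by parts in $\tau_i$.

For a finite sum of such fields, $\xi(z_\delta)=\sum_ir_\delta(\tau_i)V^d_{\tau_i}+O(\delta)$. For $i\ne j$, the products $r_\delta(\tau_i)r_\delta(\tau_j)$ tend weakly to $0$. So $\|\xi(z_\delta)\|^2\to\|V\|_*^2$. ∎

### 4.4. Smoothing

We now know $\mathcal E$ on $\mathcal C$. This does not yet determine the limit, because the behaviour of colliding jumps is recorded in the domain. The next two lemmas hold for every Markov process.

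**Lemma 4.4.** Let $T$ be finite, and let $J$ be a component of $\mathbb R\setminus T$. For $F\in L^2$ and $u_0<\dots<u_n$ in $J$,
$$\sum_{l=1}^n\|\Pi_{T\cup\{u_l\}}F-\Pi_{T\cup\{u_{l-1}\}}F\|^2\le4\|Q_JF\|^2 .$$

*Proof.* Write $J=(a,b)$, and put $M_u=\Pi_{\mathbb R\setminus(u,b)}F$ and $\hat M_u=\Pi_{\mathbb R\setminus(a,u)}F$. These are a forward and a backward martingale. For each of them, the squared norms of the increments add up to at most $\|Q_JF\|^2$.

Let $u<u'$ in $J$. Given the values on $T\cup\{u\}$, the variable $Y_{u'}$ is independent of the path outside $(u,b)$. So $\Pi_{T\cup\{u,u'\}}M_u=\Pi_{T\cup\{u\}}F$, and
$$\Pi_{T\cup\{u,u'\}}F-\Pi_{T\cup\{u\}}F=\Pi_{T\cup\{u,u'\}}(M_{u'}-M_u).$$
In the same way,
$$\Pi_{T\cup\{u,u'\}}F-\Pi_{T\cup\{u'\}}F=\Pi_{T\cup\{u,u'\}}(\hat M_u-\hat M_{u'}).$$
Subtract the two identities, take squared norms and sum. ∎

For $\eta>0$ and $m\ge1$, define the **windows** $O_j=[j\eta,(j+1)\eta)$, $|j|\le m$. Let $O$ be their product. For $U\in O$ we write $Y_U=(Y_{U_j})_{|j|\le m}$, and $\Pi_U$ for the conditional expectation given $Y_U$.

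**Lemma 4.5.** Let $N:O\to L^2$ be bounded and measurable, with $N(U)$ a function of $Y_U$. Suppose that
$$\sum_l\|N(U^{l})-N(U^{l-1})\|^2\le c_j$$
whenever the points $U^0,U^1,\dots$ differ only in the $j$-th coordinate, and this coordinate increases. Then the average $\bar N$ of $N$ over $O$ satisfies
$$\mathcal E(\bar N)\le2\eta^{-2}\sum_jc_j .$$

*Proof.* Let $\varepsilon=\eta/n$ with $n\ge2$. Let $\bar N_\varepsilon$ be the average of $N$ over the points of $O$ with coordinates in $\varepsilon\mathbb Z$. Discretizing one coordinate at a time and using the Cauchy–Schwarz inequality, we get $\|\bar N_\varepsilon-\bar N\|\le\sum_j\sqrt{c_j/n}\to0$.

The only point of $\varepsilon\mathbb Z$ in the $k$-th cell is $k\varepsilon$. So $Q_kN(U)=0$ unless $U_j=k\varepsilon$ for some $j$. In that case $Q_kN(U)=Q_k(N(U)-N(U'))$, where $U'$ is obtained by moving $U_j$ to a neighbouring point of $O_j\cap\varepsilon\mathbb Z$.

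Hence $\|Q_k\bar N_\varepsilon\|^2$ is at most $n^{-2}$ times the average of $\|N(U)-N(U')\|^2$ over the other coordinates. When we sum over $k$, each increment occurs at most twice. So $H_\varepsilon[\bar N_\varepsilon]\le2\eta^{-2}\sum_jc_j$, and the claim follows from (1.1) and Lemma 2.2. ∎

We return to (L) and (P). Let $\mathcal D$ be the domain of $\mathcal E$, with the norm $(\mathcal E(F)+\|F\|^2)^{1/2}$. Let $\mathcal D_0$ be the closure of $\mathcal C$ in $\mathcal D$. By weak compactness,
$$G_n\in\mathcal D_0,\quad G_n\to G\text{ in }L^2,\quad\sup_n\mathcal E(G_n)<\infty\quad\Longrightarrow\quad G\in\mathcal D_0 .\tag{4.4}$$

**Lemma 4.6.** Let $h(U,y)$ be a bounded Borel function on $O\times S^{2m+1}$. In case (L), assume also that it is Lipschitz in $y$, uniformly in $U$. Then $G_h=\int h(U,Y_U)\,dU$ belongs to $\mathcal D_0$.

*Proof.* Extend $h$ by zero to all $U$, and fix a bounded open interval containing the closures of the windows. Let $|h|_1$ denote $\sup|h|$, plus the Lipschitz constant in $y$ in case (L).

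Call $h$ *simple* if it is a finite sum of products $\prod_j\varphi_j(U_j)g_j(y_j)$, with test functions $g_j$ and smooth $\varphi_j$ supported in the fixed interval. Then $G_h\in\mathcal C$. Its gradient at time $t$ is a sum over $j$. The $j$-th term is the derivative or increment of $h$ in $y_j$, taken at $U_j=t$ and integrated over the other coordinates.

So in case (P) we have $|\nabla^d_tG_h|\le C|h|_1$. In case (L) we have $|\nabla_t^cG_h|\le C|h|_1$ and $|\nabla_t^dG_h|\le C|h|_1(|\Delta Y_t|\wedge1)$. By Lemma 4.2, $\mathcal E(G_h)\le C|h|_1^2$ for simple $h$.

By (4.4), it remains to approximate a general $h$ by simple $h_n$, with $|h_n|_1$ bounded and $h_n(U,Y_U)\to h(U,Y_U)$ in measure.

In case (L), mollify $h$, cut it off in $y$, and approximate the resulting $C_c^\infty$ function in $C^1$ by sums of products. In case (P), the Monotone Class Theorem gives an approximation in measure. Composing with polynomials that approximate a truncation and vanish at $0$ makes it uniformly bounded. ∎

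**Proposition 4.7.** $\mathcal D_0=\mathcal D$.

*Proof.* The range of $R$ is dense in $\mathcal D$. So it is enough to show that $F=Rf\in\mathcal D_0$ when $\|f\|\le1$. The functions $F^\delta=(I+H_\delta)^{-1}f$ converge to $F$, and $H_\delta[F^\delta]\le1$.

*Step 1: choice of windows.* Fix $\delta<1$ and put $\eta=\delta/3$. Let
$$J_j=((j-1)\eta,(j+2)\eta)\ \text{ for }|j|<m,\qquad J_m=((m-1)\eta,\infty),\qquad J_{-m}=(-\infty,(2-m)\eta).$$
For $U\in O$, the component of $\mathbb R\setminus\{U_i:i\ne j\}$ that contains $O_j$ lies inside $J_j$.

Each bounded $J_j$ lies in a cell of the grid with mesh $\delta$, and a cell contains at most four of them. Hence $\sum_{|j|<m}\|Q_{J_j}F^\delta\|^2\le4\delta^2$. The two remaining terms tend to $0$ as $m\to\infty$. So we can choose $m\ge\delta^{-2}$, and then a bounded $F'$, such that
$$\|F'-F^\delta\|\le\delta,\qquad\sum_{|j|\le m}\|Q_{J_j}F'\|^2\le5\delta^2 .$$

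*Step 2: adding noise.* In case (P), put $\tilde Y=Y$. In case (L), take independent standard Gaussian vectors $Z_j$, independent of $Y$, and put
$$\tilde Y_t=Y_t+\zeta\sum_{|j|\le m}Z_j\mathbf 1_{\{t\ge j\eta\}} .$$
This process has independent increments, so it is Markov. It determines $Y$, because $Y$ has no jumps at fixed times. Denote its projections by $\tilde\Pi$ and $\tilde Q$.

For any $T$, the variable $\Pi_TF'$ is a limit of bounded continuous functions of finitely many $Y_t$ with $t\in T$. Hence
$$\limsup_{\zeta\to0}\|F'-\tilde\Pi_TF'\|\le\|F'-\Pi_TF'\| .$$
Using Fatou's lemma for the second inequality below, we can fix $\zeta>0$ such that
$$\sum_{|j|\le m}\|\tilde Q_{J_j}F'\|^2\le6\delta^2,\qquad\frac1{|O|}\int_O\|F'-\tilde\Pi_UF'\|\,dU\le\delta+\sup_{U\in O}\|F'-\Pi_UF'\| .\tag{4.5}$$

*Step 3: averaging.* Write $\tilde\Pi_UF'=\tilde h(U,\tilde Y_U)$ with $\tilde h$ bounded and jointly Borel. Such a version is obtained by martingale convergence along finite partitions of $S^{2m+1}$. Put
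$$N(U)=\mathbb E(\tilde\Pi_UF'\mid Y)=h(U,Y_U).$$
In case (L), $h(U,\cdot)$ is the convolution of $\tilde h(U,\cdot)$ with a nondegenerate Gaussian law that does not depend on $U$. So it is Lipschitz, uniformly in $U$. In both cases, Lemma 4.6 shows that the average $G_\delta=\bar N$ belongs to $\mathcal D_0$.

Conditioning on $Y$ is a contraction. So by Lemma 4.4, applied to $\tilde Y$, the assumption of Lemma 4.5 holds with $c_j=4\|\tilde Q_{J_j}F'\|^2$. By (4.5),
$$\mathcal E(G_\delta)\le2\eta^{-2}\cdot24\delta^2=432 .$$
Also by (4.5),
$$\|G_\delta-F\|\le\delta+2\|F'-F\|+\sup_{U\in O}\|F-\Pi_UF\|.$$
As $\delta\to0$ we have $\eta\to0$ and $m\eta\to\infty$, so the right side tends to $0$ by Lemma 1.3(c). Now (4.4) gives $F\in\mathcal D_0$. ∎

### 4.5. Summary

Lemmas 4.2 and 4.3 and Proposition 4.7 prove the following.

**Theorem 4.8.** Let $Y$ be any Lévy process in $\mathbb R^d$, or any pure jump process satisfying (P). The form
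$$F\mapsto\frac12\,\mathbb E(\nabla F,\nabla F),\qquad F\in\mathcal C,$$
is closable. Its closure is $\mathcal E$, the Dirichlet form of the limit in Theorem 3.5.

*Remark.* In case (P) the form is $\frac12\,\mathbb E\sum_i(\partial F/\partial\tau_i)^2$. So the limit is a diffusion of the jump times, which are the interfaces between regions where $X$ is constant.

## 5. Properties of the limit

### 5.1. The stochastic heat equation

**Theorem 5.1.** Let $Y$ be a real Lévy process with finite variance, and let $\varphi\in C_c^\infty(0,\infty)$. The process
$$M_x=\int\big(X(t,x)-X(t,0)\big)\varphi(t)\,dt-\frac12\int_0^x\!\!\int X(t,s)\,\varphi''(t)\,dt\,ds,\qquad x\ge0,$$
has a version that is a continuous martingale with quadratic variation
$$\int_0^x\!\!\int\varphi(t)^2\,d[X(\cdot,s)]_t\,ds .$$

*Proof.* For $F\in L^1(\mathcal P)$, the map $s\mapsto F(X_s)$ is continuous in $L^1$. So the integrals in $s$ are well defined. Put
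$$A=\int\varphi Y\,dt,\qquad B=\int\varphi''Y\,dt,\qquad\Gamma=\int\varphi^2\,d[Y].$$
By Theorem 4.8, $\nabla$ extends to $\mathcal D$, and the bilinear form is $\mathcal E(F,G)=\frac12\mathbb E(\nabla F,\nabla G)$. By polynomial approximation, the chain rule holds for $C^1$ functions with bounded derivatives.

Approximating $g(y)=y$ by test functions with $|g'|\le1$, we see that $A\in\mathcal D$. Its gradient is $(\sigma\varphi(t),\ \varphi(t)\Delta Y_t)$, so $(\nabla A,\nabla A)=\Gamma$.

Apply (4.3) with $G=1$ and $\kappa=\varphi$, and approximate $y\mapsto y$ in $L^2(\nu)$ by simple functions. Drifts and compensators do not contribute, because $\int\varphi'\,dt=0$. We obtain
$$\mathcal E(A,F)=\frac12\,\mathbb E\Big(F\int\varphi'\,dY\Big)=-\frac12\,\mathbb E(FB)$$
for $F\in\mathcal C$, and hence for all $F\in\mathcal D$. So $HA=-\frac12B$. Therefore $M$ is a martingale. It is continuous in $L^2$, and we take an RCLL version.

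Let $\psi\in C_b^2(\mathbb R)$, and put $L_\psi=\frac12\psi'(A)B+\frac12\psi''(A)\Gamma\in L^1$. For bounded $G\in\mathcal D$, the chain rule gives
$$\mathcal E(\psi(A),G)=\mathcal E(A,\psi'(A)G)-\tfrac12\,\mathbb E\big(\psi''(A)\Gamma G\big)=-\mathbb E(GL_\psi).$$
Taking $G=e^{-sH}G_0$ with $G_0$ bounded, and integrating in $s$, we get
$$e^{-xH}\psi(A)-\psi(A)=\int_0^xe^{-sH}L_\psi\,ds\quad\text{in }L^1 .$$
So $\psi(A(X_x))-\int_0^xL_\psi(X_s)\,ds$ is a martingale for every $\psi\in C_b^2$. The claim follows from A.5. ∎

*Remark.* For Brownian motion $d[X(\cdot,s)]_t=dt$. The noise is then white, and we recover the equation found in [18].

### 5.2. Collisions of jumps

Let $Y$ be a real Lévy process whose Lévy measure has a strictly positive density on $(0,\infty)$. Examples are the gamma process and stable processes with positive jumps.

Fix $r>0$ and let $B=(r,\infty)$. Let $Y^\circ$ be $Y$ with its jumps of size in $B$ during $(0,1)$ removed. For $F\in L^2$, and for almost all $s,t\in(0,1)$ and $y,y'\in B$, define
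$$F_1(t,y)=\mathbb EF\big(Y^\circ+y\mathbf 1_{[t,\infty)}\big),\qquad F_2(s,t,y,y')=\mathbb EF\big(Y^\circ+y\mathbf 1_{[s,\infty)}+y'\mathbf 1_{[t,\infty)}\big).$$

**Proposition 5.2.** If $\mathcal E(F)<\infty$, then $F_2$ has a trace on $\{s=t\}$, and almost everywhere
$$F_2(t,t,y,y')=F_1(t,y+y').\tag{5.1}$$
In particular, let $\kappa\in C_c^\infty(0,1)$ and $\psi\in C_c^\infty(B)$ be nonzero. Then $\sum_t\kappa(t)\psi(\Delta Y_t)$ has infinite energy.

*Proof.* The removed jumps form a Poisson process independent of $Y^\circ$. Restrict to the events that it has exactly one point, or exactly two points. By Jensen's inequality and Theorem 4.8:

- $F\mapsto F_1$ is bounded from $L^2$ to $L^2((0,1)\times B,\ dt\,d\nu)$;
- $F\mapsto F_2$ is bounded from $\mathcal D$ to the space of square-integrable functions on $(B^2,\nu\otimes\nu)$ with values in the Sobolev space $H^1((0,1)^2)$.

For $F\in\mathcal C$, the identity (5.1) is clear. The trace on the diagonal is continuous on $H^1((0,1)^2)$. The image of $\nu\otimes\nu$ on $B^2$ under addition is absolutely continuous with respect to $\nu$. Since $\mathcal C$ is dense in $\mathcal D$, (5.1) extends to $\mathcal D$ along an almost everywhere convergent subsequence.

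For the last functional, (5.1) would give $\psi(y)+\psi(y')=\psi(y+y')$. Taking $y'$ large forces $\psi=0$. ∎

*Remark.* Recall that $\mathcal E(F)=\lim_{x\downarrow0}\frac1{2x}\mathbb E(F(X_x)-F(X_0))^2$. If the jumps moved as independent Brownian motions and kept their sizes, the last functional would have the finite energy $\frac12\int\kappa'^2\,dt\int\psi^2\,d\nu$. So the limit is not this free particle system.

# Open questions and appendix

## 6. Open questions

The variational formula (2.2) is valid for every Markov process, but we have evaluated it only in special cases.

- Is $\mathcal E$ always the lower semicontinuous envelope of half the expected quadratic variation, on a suitable class of functionals?

For stable processes, the natural process is one fixed interface model observed at larger and larger scales.

- Is the same limit obtained for random walks in the domain of attraction of the stable law?
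- Does Theorem 5.1 hold, with a local martingale, when the variance is infinite?

Our description of the limit is analytic, and it applies to the stationary process on the rhombus grid.

- Can the limit for a compound Poisson process be built from a marked Brownian net?
- Does the convergence hold from deterministic initial paths, and on the honeycomb graph?

## Appendix. Known results

**A.1. Forms and resolvents** ([17, Simon]). Suppose an increasing sequence of bounded nonnegative quadratic forms has a limit that is finite on a dense set. Then the limit is a closed form, and the resolvents converge strongly to its resolvent. For nonnegative self-adjoint operators, strong convergence of $(I+H_n)^{-1}$ to $(I+H)^{-1}$ implies strong convergence of $e^{-xH_n}$ to $e^{-xH}$ (the Trotter–Kato theorem).

**A.2. The Fenchel–Moreau theorem.** A proper, convex, lower semicontinuous function on a Hilbert space is determined by its Legendre transform.

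**A.3. Burkholder's inequalities** ([3]). For martingale differences $d_k$ and any deterministic signs,
$$\Big\|\sum\pm d_k\Big\|_{L^4}\le C\Big\|\sum d_k\Big\|_{L^4}\le C'\Big(\sum\|d_k\|_{L^4}^2\Big)^{1/2}.$$

**A.4. Mecke's formula** ([9, Theorem 4.1]). For a Lévy process and a nonnegative or integrable $u$,
$$\mathbb E\sum_{t:\,\Delta Y_t\ne0}u(t,\Delta Y_t,Y)=\int_0^\infty\!\!\int\mathbb E\,u\big(t,y,Y+y\mathbf 1_{[t,\infty)}\big)\,\nu(dy)\,dt .$$

**A.5. Martingale problems** ([7, Theorem II.2.42]). Let $Z$ be a real adapted RCLL process. Let $b$ and $c\ge0$ be progressive and locally integrable. Suppose that
$$\psi(Z_x)-\int_0^x\big(b_s\psi'(Z_s)+\tfrac12c_s\psi''(Z_s)\big)\,ds$$
is a local martingale for every $\psi\in C_b^2$. Then $Z_x-Z_0-\int_0^xb_s\,ds$ is a continuous local martingale with quadratic variation $\int_0^xc_s\,ds$.
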